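\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\St}{{\rm St}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dlog}{\operatorname{dlog}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Chevalley groups over rings in characteristic $p$]{On abstract representations in positive characteristic of Chevalley groups over general commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Steinberg group of a finite length algebra over the Witt vectors of an algebraically closed field becomes an affine algebraic group once the Teichm\"uller symbols are factored out. Up to a commuting virtually unipotent factor, these groups account for all representations in characteristic $p$ of elementary Chevalley groups of rank $\geq 2$ over commutative rings. A condition on the ring is needed only for symplectic groups when $p=2$. This extends a rigidity theorem of Boyarchenko and Rapinchuk, and it allows us to determine exactly the finitely generated rings for which all representations are standard.
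\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This paper has two aims. One is to put an algebraic structure on Steinberg groups of artinian rings with algebraically closed residue fields of positive characteristic. The other is to use the resulting groups to describe abstract representations of Chevalley groups over rings that need not be semilocal or noetherian.

We fix an algebraically closed field $K$ of characteristic $p>0$, with ring of Witt vectors $W$, and a reduced irreducible root system $\Phi$ of rank $\geq 2$, with universal Chevalley--Demazure group scheme $G$. Rings have an identity and, unless we say otherwise, are commutative. For a ring $R$, we write $E(\Phi,R)\subset G(R)$ for the elementary subgroup, $\St(\Phi,R)$ for the Steinberg group, with generators $x_\alpha(t)$, and $K_2(\Phi,R)$ for the kernel of the projection $\pi\colon \St(\Phi,R)\to E(\Phi,R)$.

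Since the work of Borel and Tits \cite{BT}, one expects a representation $\rho\colon E(\Phi,R)\to GL_n(K)$ to be assembled from a ring homomorphism and a morphism of algebraic groups. Seitz \cite{Sei} confirmed this when $R$ is an infinite perfect field of characteristic $p$. Rapinchuk \cite{R1}, developing an idea of Kassabov and Sapir \cite{KS}, attached an algebraic ring to $\rho$, and treated noetherian $R$ when the Zariski closure of the image is reductive. Boyarchenko and Rapinchuk \cite[Theorem 1.2]{BR} allowed an arbitrary image, assuming that $R$ is semilocal and noetherian with $pR=0$. The last two papers also require $(\Phi,R)$ to be a nice pair: $2$ must be invertible in types $B_n$, $C_n$, $F_4$, and $6$ in type $G_2$. Over fields of characteristic $0$, Rapinchuk \cite{R2} later proved rigidity for certain rings that are not semilocal, including coordinate rings of affine curves, by analyzing central extensions. In characteristic $p$ we know of no result for general rings beyond those just listed.

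To remove these hypotheses, one has to enlarge the supply of algebraic groups. Let $B$ be a $W$-algebra of finite length; those with $pB=0$ are the finite-dimensional $K$-algebras. Greenberg's construction \cite{G2} makes $B$ an algebraic ring and $G(B)$ an algebraic group over $K$. If $B$ is local, let $\Theta(B)\subset K_2(\Phi,B)$ be the central subgroup generated by the Steinberg symbols $\{[\lambda],[\mu]\}_\alpha$, where $\alpha\in\Phi$, $\lambda,\mu\in K^\times$, and brackets denote Teichm\"uller representatives. Put
$$
\hG(B)=\St(\Phi,B)/\Theta(B),\qquad \cK(B)=K_2(\Phi,B)/\Theta(B).
$$
For general $B$, take the product over the local factors. We call a homomorphism between algebraic groups \emph{algebraic} if its graph is closed, that is, if it is a morphism up to a purely inseparable isogeny.

\begin{thm}\label{T-1}
For every $W$-algebra $B$ of finite length, $\hG(B)$ has the structure of a connected affine algebraic group over $K$ for which the maps $x_\alpha\colon B\to\hG(B)$ and $\pi\colon\hG(B)\to G(B)$ are algebraic. The kernel $\cK(B)$ of $\pi$ is central, connected, and unipotent.
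\end{thm}

Thus a ring homomorphism $f\colon R\to B$ induces a homomorphism $F\colon\St(\Phi,R)\to\hG(B)$ into a linear group. Our main result says that this is essentially the only source of representations. Its one hypothesis is the following.
\begin{itemize}
\item[$(*)$] If $p=2$ and $\Phi$ has type $C_n$ ($n\geq2$), then $R/2R$ is a finitely generated module over its subring of squares.
\end{itemize}

\begin{thm}\label{T-2}
Let $R$ be any commutative ring satisfying $(*)$, let $\rho\colon\St(\Phi,R)\to GL_n(K)$ be a representation, and let $H$ be the Zariski closure of its image. Then there are a $W$-algebra $B$ of finite length (possibly zero), a ring homomorphism $f\colon R\to B$ with dense image, and homomorphisms $\sigma\colon\hG(B)\to H$ and $\nu\colon\St(\Phi,R)\to H$ with commuting images such that
$$
\rho(g)=\sigma(F(g))\,\nu(g)\qquad\text{for all } g\in\St(\Phi,R).
$$
Here $\sigma$ is algebraic, every $\sigma\circ x_\alpha$ is regular, and the image of $\nu$ is virtually unipotent. If $R/pR$ is noetherian or has no finite residue field, then the image of $\nu$ is finite.
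\end{thm}

The theorem applies in particular to representations of $E(\Phi,R)$. We call such a representation \emph{standard} if, on a subgroup of finite index, it is the composition of the map $E(\Phi,R)\to G(B)$, induced by some $f\colon R\to B$ as above, with a morphism of algebraic groups $G(B)\to GL_n(K)$. When $pR=0$, this is the conclusion of \cite[Theorem 1.2]{BR}.

\begin{thm}\label{T-3}
Suppose that $R$ satisfies $(*)$, and that $R/pR$ is noetherian or has no finite residue field. Then all representations of $E(\Phi,R)$ over $K$ are standard if and only if $F(K_2(\Phi,R))$ is dense in $\cK(B)$ for every $f\colon R\to B$ with dense image. Moreover:
\begin{itemize}
\item[(i)] if $R$ is semilocal, then all representations are standard;
\item[(ii)] if $R$ is finitely generated and $K\neq\overline{\F}_p$, then all representations are standard if and only if every maximal ideal of $R$ containing $p$ has height $\leq1$.
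\end{itemize}
\end{thm}

Finitely generated rings satisfy the hypotheses automatically, so (ii) holds for every $\Phi$ and $p$. For instance, when $K\ne\overline{\F}_p$, the groups $E(\Phi,(\Z/p^r\Z)[x])$ have only standard representations, while $E(\Phi,\F_p[x,y])$ and $E(\Phi,\Z[x])$ do not. So $\hG(B)$ cannot be replaced by $G(B)$ in Theorem \ref{T-2}. Remark \ref{R-sharp} shows that the Witt vectors, the factor $\nu$, and condition $(*)$ cannot be dispensed with either. We do not attempt to classify the possible factors $\nu$.

Background on algebraic rings and Steinberg groups is collected in \S\ref{S-2}, where we also extend the structure theorem \cite[Theorem 1.1]{BR} to rings not killed by $p$. The three theorems are proved in \S\S\ref{S-3}--\ref{S-5}.

\section{Preliminaries on algebraic rings and Steinberg groups}\label{S-2}

Varieties are identified with their sets of $K$-points. Since constructible subgroups are closed, a homomorphism with constructible graph is algebraic. Algebraic homomorphisms are continuous, and two of them that agree on a dense subgroup are equal.

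An \emph{algebraic ring} is an affine variety with a ring structure given by regular maps. Its units form an open subset on which inversion is regular, and its additive group has finite exponent \cite[Proposition 2.4, Lemma 2.15]{R1}. A connected algebraic ring is artinian, and if it is local, its residue field is isomorphic to $K$ as an algebraic ring (\cite{G}, \cite[Lemma 2.9, Proposition 2.19]{R1}). A $W$-module of finite length is a sum of modules $W_r(K)$, hence an affine space. Linear and bilinear maps of such modules are regular, so a $W$-algebra of finite length is canonically a connected algebraic ring.

\begin{lemma}\label{L-local}
{\rm (a)} An algebraic ring $A$ is a finite product of local algebraic rings whose maximal ideals are closed and nil. A factor with infinite residue field is connected.

{\rm (b)} Let $f\colon R\to B$ be a ring homomorphism to a $W$-algebra of finite length. If $R$ has infinite image in every residue field of $B$, then $\overline{f(R)}$ is connected.
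\end{lemma}
\begin{proof}
(a) Principal ideals are closed, so they satisfy the descending chain condition. Hence $A$ has Krull dimension zero and $1$ is a finite sum of primitive idempotents. This gives the decomposition, and the maximal ideals are closed because the units are open. Finally, $A/A^\circ$ is a finite quotient ring of $A$, so it vanishes if $A$ is local with infinite residue field.

(b) Every prime of $\overline{f(R)}$ is minimal, so it is the contraction of a prime of $B$. Thus all residue fields are infinite, and (a) applies.
\end{proof}

The next statement is an algebraic version of the classical construction of coefficient rings; compare \cite{G} and \cite[\S3]{BR}.

\begin{prop}\label{P-Witt}
Let $A$ be a connected algebraic ring, not necessarily commutative. There is a bijective morphism of algebraic rings $B\to A$, with $B$ an associative $W$-algebra of finite length, if and only if the center of $A$ is connected.
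\end{prop}
\begin{proof}
The center of $B$ is a $W$-submodule, hence connected, which gives necessity. Conversely, let $Z$ be a local factor of the center of $A$, with maximal ideal $\fm$ and $Z/\fm\simeq K$. Choose $r$ with $\fm^{r+1}=0$. The ghost component
$$
W_{r+1}(Z)\to Z,\qquad (a_0,\dots,a_r)\mapsto\textstyle\sum_i p^ia_i^{p^{r-i}},
$$
is a ring homomorphism that kills $W_{r+1}(\fm)$. It induces a homomorphism $W_{r+1}(K)\to Z$, which is regular because $Z^{r+1}\to(Z/\fm)^{r+1}$ is a quotient morphism. In this way $A$ becomes a $W$-algebra $B$. Its finitely generated submodules are closed and connected in $A$, so it has finite length. If $B=\bigoplus W_{r_i}(K)e_i$, then $(w_i)\mapsto\sum w_ie_i$ is the required morphism.
\end{proof}

\begin{rem}
The hypothesis of an infinite center in \cite[Theorem 1.1]{BR} should be replaced by connectedness of the center. Indeed, if $A_0=K^2$ has the product $(a,b)(a',b')=(aa',ab'+ba'^p)$, then $K\times A_0$ has center $K\times\F_p$. This does not affect the commutative case or the applications in \cite{BR}.
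\end{rem}

We shall produce algebraic rings by means of representative functions. A function $R\times R\to K$ has \emph{finite rank} if it is a finite sum of products $\varphi(t)\psi(u)$. A map $R\times R\to GL_n(K)$ has finite rank if its entries and those of its pointwise inverse do. Such maps form a group, which is stable under arbitrary substitutions $t\mapsto a(t)$, $u\mapsto b(u)$.

\begin{lemma}\label{L-ring}
Let $y\colon(R,+)\to GL_n(K)$ be a homomorphism such that $y(tu)$ has finite rank. Then $y=\psi\circ g$, where $g\colon R\to A$ is a ring homomorphism with dense image in an algebraic ring and $\psi\colon A\to GL_n(K)$ is regular.
\end{lemma}
\begin{proof}
The entries of the maps $t\mapsto y(at+b)=y(at)y(b)$, for $a,b\in R$, span a finite-dimensional space $V$ of functions on $R$ that is stable under affine substitutions. Let $g\colon R\to V^*$ be evaluation, and put $A=\overline{g(R)}$. For $\varphi\in V$, the functions $\varphi(t+u)$ and $\varphi(tu)$ belong to $V$ in each variable, hence to $V\otimes V$. So there are bilinear maps $V^*\times V^*\to V^*$ taking $(g(t),g(u))$ to $g(t+u)$ and to $g(tu)$. By density, they preserve $A$ and satisfy the ring axioms on it. The entries of $y$ lie in $V$, so they are linear functions of $g(t)$.
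\end{proof}

We now recall what we need about Steinberg groups. Put $w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u)$, $h_\alpha(u)=w_\alpha(u)w_\alpha(-1)$, and $\{u,v\}_\alpha=h_\alpha(u)h_\alpha(v)h_\alpha(uv)^{-1}$. Conjugation by $h_\alpha(u)$ takes $x_\beta(t)$ to $x_\beta(u^{\langle\beta,\alpha^\vee\rangle}t)$. Hence symbols are central, and $\{u,v^2\}_\alpha=[h_\alpha(u),h_\alpha(v)]$ is multiplicative in $u$ and in $v$. In particular, $\Theta(B)$ is $p$-divisible.

If $R$ is local, then $E(\Phi,R)=G(R)$, and $K_2(\Phi,R)$ is generated by the symbols for a fixed long root \cite[Theorem 2.13]{Stein}. Steinberg's presentations \cite[\S6]{Stb} give $\hG(K)=G(K)$ and $\St(\Phi,\F_q)=G(\F_q)$. For an ideal $\fa$, the kernel of $\St(\Phi,R)\to\St(\Phi,R/\fa)$ is the normal closure of the subgroups $x_\alpha(\fa)$.

Root subgroups for roots of equal length are conjugate, with parameters preserved up to sign. Unless $\Phi$ has type $C_n$, every long root $\alpha$ (every root, in the simply laced case) occurs in a relation
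\begin{equation}\label{E-A2}
[x_\beta(t),x_\gamma(u)]=x_\alpha(\pm tu).
\end{equation}
If there are two root lengths, let $a$ and $b$ be the long and short simple roots of a subsystem of type $B_2$ or $G_2$. Then
\begin{equation}\label{E-B2}
[x_a(t),x_b(u)]=x_{a+b}(\pm tu)\,x_{a+2b}(\pm tu^2)\,z(t,u).
\end{equation}
Here $a+b$ is short. In type $B_2$, the root $a+2b$ is long, $z=1$, and
\begin{equation}\label{E-2}
[x_b(t),x_{a+b}(u)]=x_{a+2b}(\pm2tu).
\end{equation}
In type $G_2$, we have $z=x_{a+3b}(\pm tu^3)x_{2a+3b}(ct^2u^3)$ with $c\in\Z$, and both roots are long. Taking $u=1$ in (\ref{E-A2}) and (\ref{E-B2}) shows that
\begin{equation}\label{E-gen}
x_\alpha(R)\subset\langle x_\beta(R)\mid\beta\neq\pm\alpha\rangle\qquad\text{for all }\alpha\in\Phi.
\end{equation}
Together with the commutator relations, this gives $\St(\Phi,R_1\times R_2)=\St(\Phi,R_1)\times\St(\Phi,R_2)$. Finally, for $s\in R$,
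\begin{equation}\label{E-P}
P(st,u)^{-1}P(t,su)=x_{a+2b}(\pm(s^2-s)tu^2),
\end{equation}
where $P(t,u)$ is the product of the first two factors on the right of (\ref{E-B2}). Reading (\ref{E-A2}), (\ref{E-B2}), and (\ref{E-P}) in the abelianization, we see that $\St(\Phi,R)$ is perfect whenever some $s^2-s$ is a unit.

\section{Proof of Theorem \ref{T-1}}\label{S-3}

We shall build $\hG(B)$ from $G(K)$ by successive extensions. The main point is to exclude central kernels such as $K/\overline{\F}_p$, which are quotients of algebraic groups but are not algebraic.

Let $X$ be a variety with a regular involution $x\mapsto x^{-1}$, and call the points of $X^m$ \emph{words} of length $m$. Consider a group $\Gamma$ generated by the image of a map $X\to\Gamma$ that respects inverses, and let $Z_m(\Gamma)\subset X^m$ be the set of words with value $1$. We say that $\Gamma$ is \emph{tame} if all the $Z_m(\Gamma)$ are constructible and, for some $\ell$, every element is the value of a word of length $\leq\ell$. A tame group is interpretable in the field $K$. By the Weil--Hrushovski theorem \cite[Theorem 4.13]{Po}, it is therefore an algebraic group in such a way that $X\to\Gamma$ has constructible graph. A homomorphism from $\Gamma$ to an algebraic group is then algebraic as soon as it is regular on $X$.

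We say that $\Gamma$ is \emph{constructibly presented} if it is defined by a constructible set $\cR$ of words of bounded length, containing the words $xx^{-1}$. A word is then trivial exactly when it can be made empty by inserting and deleting members of $\cR$. Sorting such reductions by the lengths and positions involved, we see that $Z_m(\Gamma)$ is a countable union of constructible sets.

If $K$ is uncountable, a countable constructible set is finite, and a countable cover of a constructible set by constructible sets has a finite subcover.

\begin{lemma}\label{L-tame}
Suppose that $K$ is uncountable and $\Gamma$ is constructibly presented. Let $P$ be a commutative algebraic group of finite exponent, and let $\omega\colon P\to X^k$ be a regular map whose values in $\Gamma$ define a homomorphism $\theta$ from $P$ to the center of $\Gamma$. If $Q=\Gamma/\theta(P)$ is tame, then so is $\Gamma$.
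\end{lemma}
\begin{proof}
Bounded generation is clear. The group $\ker\theta$ is a countable union of irreducible locally closed sets $Y$. Let $P_0$ be its largest closed connected subgroup. Each $Y-Y$ generates a closed connected subgroup \cite[Proposition 2.2]{Bo}, so $Y$ lies in one coset of $P_0$. Hence $\Lambda=\ker\theta/P_0$ is a countable subgroup of $\bar P=P/P_0$.

The set of pairs $(w,z)\in X^m\times\bar P$ with $w=\theta(z)$ in $\Gamma$ is a countable union of constructible sets, and it projects onto $Z_m(Q)$. It therefore has a constructible subset $D_m$ with the same projection. Now $Z_m(\Gamma)$ is the projection of $D_m\cap(X^m\times\Lambda)$, so it suffices to prove that $\Lambda$ is finite.

For $w\in Z_m(Q)$, choose $\delta(w)$ with $(w,\delta(w))\in D_m$; we may arrange that $\delta$ vanishes on the empty word. For $a\in Q$, choose a word $s(a)$ of length $\leq\ell$ representing $a$, with $s(1)$ empty. These choices need not be constructible. For $a,b\in Q$, $x\in X$, and $w=x_1\cdots x_m\in Z_m(Q)$, put
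$$
c(a,b)=\delta\bigl(s(a)s(b)s(ab)^{-1}\bigr),\qquad e(x)=\delta\bigl(x\,s(x)^{-1}\bigr),
$$
$$
\Delta(w)=\sum_{i=1}^m\bigl(e(x_i)+c(x_1\cdots x_{i-1},x_i)\bigr).
$$
Since $\theta(P)$ is central, telescoping gives $\theta(\Delta(w))=w$ in $\Gamma$. By this and associativity, the following elements lie in $\Lambda$:
\begin{gather*}
c(a,b)+c(ab,d)-c(b,d)-c(a,bd)\quad(a,b,d\in Q),\\
\Delta(w)\quad(w\in\cR),\qquad\qquad\Delta(\omega(z))-\bar z\quad(z\in P).
\end{gather*}

We claim that they are finite in number. In each expression, replace every symbol $s(\cdot)$ by an arbitrary word of length $\leq\ell$ with the same value in $Q$. Use the same word for repeated occurrences of a symbol, and in $\Delta$ keep the empty word for the initial and final partial products. Also replace each $\delta(w')$ by an arbitrary $z'$ such that $(w',z')$ lies in the appropriate $D_m$. As $Q$ is tame, all these choices, together with $w$ or $z$, range over a constructible set. The expression is a regular function on this set, and it still takes values in $\Lambda$, by the same computation. Its image is constructible and countable, which proves the claim.

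Since $P$ has finite exponent, the listed elements generate a finite subgroup $\Lambda_1\subset\Lambda$. Modulo $\Lambda_1$, the function $c$ is a normalized $2$-cocycle, so it defines a central extension $\Gamma_1$ of $Q$ on the set $(\bar P/\Lambda_1)\times Q$. The assignment $x\mapsto(e(x),x)$ sends a word $w\in Z_m(Q)$ to $(\Delta(w),1)$. It therefore kills $\cR$ and defines a homomorphism $\Gamma\to\Gamma_1$, which takes $\theta(z)$ to $(\bar z,1)$. Hence $\Lambda=\Lambda_1$.
\end{proof}

Now let $B$ be a local $W$-algebra of finite length with maximal ideal $J\neq0$, and let $I\subset J$ be a minimal nonzero ideal. Then $JI=0$, and $I$ is a line over $K$. Take $X=\Phi\times B$, with $(\alpha,t)^{-1}=(\alpha,-t)$. Let $N$ and $N_J$ be the kernels of the maps from $\hG(B)$ to $\hG(B/I)$ and to $G(K)$; they are the normal closures of the $x_\alpha(I)$ and of the $x_\alpha(J)$. The group $\pi(N)$ lies in the congruence subgroup
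$$
\mathfrak g\otimes I=(\mathfrak t\otimes I)\oplus\bigoplus_\alpha(e_\alpha\otimes I),
$$
where $\mathfrak g$ and $\mathfrak t$ are the Lie algebras over $\Z$ of $G$ and of its standard torus $T$. The group $G(B)$ acts on it through the adjoint action of $G(K)$. Put $N_0=N\cap\pi^{-1}(\mathfrak t\otimes I)$ and $C=N\cap\ker\pi$. Then $C$ is central, and the commutator is a bimultiplicative map $N_J\times N\to C$. Let $M=[N_J,N]$.

\begin{lemma}\label{L-M}
Choose $y_1,\dots,y_d$ so that every element of $J$ has the form $\sum[\lambda_i]y_i$. Then $M$ is generated by the images of the homomorphisms $I\to C$, $q\mapsto[x_\alpha(y_i),x_{-\alpha}(q)]$.
\end{lemma}
\begin{proof}
Such $y_i$ are provided by a composition series of $J$. Let $M'\subset M$ be the subgroup generated by the images. Conjugation by $h_\alpha([\lambda^{1/2}])$ gives
$$
[x_\alpha(y),x_{-\alpha}([\lambda]q)]=[x_\alpha([\lambda]y),x_{-\alpha}(q)].
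$$
Hence $[x_\alpha(J),x_{-\alpha}(I)]\subset M'$. For $\beta\ne-\alpha$, the groups $x_\alpha(J)$ and $x_\beta(I)$ commute, since $JI=0$. An element $z\in N_0$ is fixed modulo $C$ by all $h_\alpha([\mu])$, so the homomorphism $y\mapsto[x_\alpha(y),z]$ on $J$ is invariant under $y\mapsto[\lambda]y$. It is trivial because $[\lambda]-1$ is a unit for $\lambda\ne1$. As $N$ is generated by $N_0$ and the $x_\beta(I)$, the groups $x_\alpha(J)$ centralize $N/M'$. So does their normal closure $N_J$.
\end{proof}

Write $\bar N,\bar N_0,\bar C$ for the quotients by $M$. Since $N\subset N_J$, the group $\bar N$ is abelian of exponent $p$, and we write it additively. It is a $G(K)$-module generated by the $x_\alpha(I)$, and $\bar N=\bar N_0\oplus\bigoplus_\alpha x_\alpha(I)$. Let ${\rm pr}$ be the projection to $\bar N_0$. A computation in $\mathfrak{sl}_2$ gives
$$
\eta_\alpha(q):={\rm pr}\bigl(x_{-\alpha}(1)\cdot x_\alpha(q)\bigr)=x_{-\alpha}(1)\cdot x_\alpha(q)-x_\alpha(q)+x_{-\alpha}(q).
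$$
So $\eta_\alpha$ is additive and is given by a word depending regularly on $q\in I$.

\begin{lemma}\label{L-N0}
$\bar N_0=\sum_\alpha\eta_\alpha(I)$.
\end{lemma}
\begin{proof}
The group $T(K)$ acts trivially on $\bar C$ and on $\bar N_0/\bar C$. Being $p$-divisible, it acts trivially on $\bar N_0$, so ${\rm pr}$ is $T(K)$-invariant. It suffices to show that $N'=\sum\eta_\alpha(I)+\sum x_\alpha(I)$ is stable under all $x_\beta(\lambda)$, $\lambda\in K^\times$.

For $\beta\neq-\alpha$, the commutator relations give $x_\beta(\lambda)\cdot x_\alpha(q)\in N'$. For $\beta=-\alpha$, applying $t\in T(K)$ with $\alpha(t)=\lambda$ shows that ${\rm pr}(x_{-\alpha}(\lambda)\cdot x_\alpha(q))=\eta_\alpha(\lambda q)$. Finally, let $z\in\bar N_0$. Then $x_\beta(\lambda)\cdot z-z$ lies in $x_\beta(I)+\bar C$, on which $x_\beta(K)$ acts trivially. So $\lambda\mapsto{\rm pr}(x_\beta(\lambda)\cdot z-z)$ is additive. By $T(K)$-invariance it is constant on $K^\times$, hence zero. Thus $x_\beta(\lambda)\cdot z\in z+x_\beta(I)$.
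\end{proof}

\noindent{\it Proof of Theorem \ref{T-1}.} We may assume that $B$ is local. We first prove that $\hG(B)$ is tame for uncountable $K$, by induction on the length of $B$, starting from $\hG(K)=G(K)$. In the notation above, $\hG(B)/C$ embeds in the algebraic group $\hG(B/I)\times G(B)$. Its image is generated by the closed connected images of the root subgroups, so $\hG(B)/C$ is tame by \cite[Proposition 2.2]{Bo}.

The groups $\hG(B)$ and, by Lemma \ref{L-M}, $\hG(B)/M$ are constructibly presented. By Lemma \ref{L-N0}, the map $(q_\alpha)\mapsto\sum\eta_\alpha(q_\alpha)$ takes the closed subgroup of $I^\Phi$ defined by $\sum\pi(\eta_\alpha(q_\alpha))=0$ onto $\bar C$. Lemma \ref{L-tame} shows that $\hG(B)/M$ is tame. A second application, to the surjection $I^{d|\Phi|}\to M$ of Lemma \ref{L-M}, shows that $\hG(B)$ is tame.

For countable $K$, choose an uncountable algebraically closed extension $\Omega$. The presentation of $\hG(B\otimes_WW(\Omega))$ is obtained from that of $\hG(B)$ by taking $\Omega$-points. So, over both fields, $Z_m$ is the union of the same countable family of constructible sets defined over $K$. Finitely many suffice over $\Omega$, hence over $K$. That every word of length $\ell+1$ equals a shorter word is now a first-order statement, and it descends to $K$ as well.

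Thus $\hG(B)$ is an algebraic group, and $x_\alpha$ and $\pi$ are algebraic. It is connected because it is generated by the $x_\alpha(B)$. The group $\cK(B)$ is connected because it is generated by the symbols, which form a continuous image of $B^\times\times B^\times$ containing $1$. It is an extension of a subgroup of $\cK(B/I)$ by $C$, and $C$ is killed by $p^2$. By induction, $\cK(B)$ has $p$-power exponent, so it is unipotent. Since $G(B)$ is affine, so is $\hG(B)$. \hfill$\Box$

\section{Proof of Theorem \ref{T-2}}\label{S-4}

As in \cite{R1}, we construct an algebraic ring and pass to its Steinberg group. However, the ring will control $\rho$ only on an ideal of $R$, and we shall split off one factor at a time. Write $y_\alpha=\rho\circ x_\alpha$. Until the last step of the proof, we impose the following stronger form of $(*)$, which is inherited by quotient rings.
\begin{itemize}
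\item[$(**)$] If $\Phi$ has type $C_n$, then $R/2R$ is a finitely generated module over its subring of squares.
\end{itemize}
Put $\Sigma=\{s^2-s\mid s\in R\}$. A prime ideal contains $\Sigma$ exactly when its residue ring is $\F_2$.

\begin{lemma}\label{L-rank}
For $r\in\Sigma$ and $\alpha\in\Phi$, the map $y_\alpha(rtu)$ has finite rank.
\end{lemma}
\begin{proof}
All commutators $[y_\beta(t),y_\gamma(u)]$ have finite rank. By (\ref{E-A2}), so does $y_\alpha(tu)$ for long $\alpha$, unless $\Phi$ has type $C_n$. Suppose there are two root lengths. Then $\rho(z(t,u))$ has finite rank, hence so does $\rho(P(t,u))$. By (\ref{E-P}), $y_{a+2b}(rtu^2)$ has finite rank. Considering $P(rt,u)$, we get the same for $y_{a+b}(rtu)$, which settles the short roots.

There remain the long roots in type $C_n$. By $(**)$, there are $c_1,\dots,c_k\in R$ such that every $u$ can be written as $2u_0+\sum c_iu_i^2$. Regard the $u_i$ as functions of $u$. Then
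$$
y_{a+2b}(rtu)=y_{a+2b}(2rtu_0)\prod_iy_{a+2b}(rc_itu_i^2),
$$
and every factor has finite rank, the first by (\ref{E-2}).
\end{proof}

\begin{prop}\label{P-split}
Let $r\in\Sigma$. There are $B,f,\sigma,\nu$ with all the properties in Theorem \ref{T-2}, except possibly the assertions that the image of $\nu$ is virtually unipotent or finite, and an ideal $\fa\subset R$, such that
\begin{itemize}
\item[(i)] $f(\fa)$ is dense in $B$, and $\nu$ factors through $\St(\Phi,R/\fa)$;
\item[(ii)] only finitely many primes contain $\fa$ but not $r$, and they have finite index in $R$.
\end{itemize}
\end{prop}
\begin{proof}
Apply Lemma \ref{L-ring} to $t\mapsto\bigoplus_\alpha y_\alpha(rt)$. We obtain $g\colon R\to A$ with dense image and regular maps $\psi_\alpha\colon A\to H$ with $y_\alpha(rt)=\psi_\alpha(g(t))$. Write $A=B\times A'$, where $B$ is the product of those local factors that have infinite residue field and in which $g(r)$ is a unit. Let $f$ and $g'$ be the components of $g$. By Lemma \ref{L-local} and Proposition \ref{P-Witt}, we may regard $B$ as a $W$-algebra of finite length. This does not change its topology, and regular maps out of $B$ remain regular.

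Put $\fa=r\ker g'$. By density, some $s\in R$ maps to a unit of $B$ and into the maximal ideal of every factor of $A$ with finite residue field, since these ideals are open. A power of $rs$ lies in $\fa$ and maps to a unit of $B$, so $f(\fa)$ is dense. A prime containing $\fa$ but not $r$ contains $\ker g'$, hence the preimage of the maximal ideal of some local factor of $A'$. In that factor $g(r)$ is a unit, so its residue field is finite. This proves (ii).

Define $\varphi_\alpha(b)=\psi_\alpha(f(r)^{-1}b,0)$ for $b\in B$. Then $\varphi_\alpha(f(t))=y_\alpha(t)$ for $t\in\fa$. By density, the regular maps $\varphi_\alpha$ satisfy the Steinberg relations, so they define $\sigma\colon\St(\Phi,B)\to H$. For each local factor of $B$, the map $(\lambda,\mu)\mapsto\sigma(\{[\lambda],[\mu]^2\}_\alpha)$ is regular and bimultiplicative on $K^\times\times K^\times$. It is trivial on the dense subset $\overline{\F}_p^\times\times\overline{\F}_p^\times$, because $\overline{\F}_p^\times$ is a divisible torsion group. Hence $\sigma$ factors through $\hG(B)$, where it is algebraic because $\hG(B)$ is tame.

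Let $t\in R$, $u\in\fa$, and $\beta\neq-\alpha$. All the parameters in the commutator formula for $[x_\alpha(t),x_\beta(u)]$ lie in $\fa$. Therefore $y_\alpha(t)$ and $\varphi_\alpha(f(t))$ conjugate $\varphi_\beta(f(u))$ in the same way. By density, they act in the same way on $\varphi_\beta(B)$, and by (\ref{E-gen}) on all of $\sigma(\hG(B))$. (A similar omission of the opposite root is used in \cite{LSV}.) It follows that
$$
\nu(\gamma):=\sigma(F(\gamma))^{-1}\rho(\gamma)
$$
centralizes $\sigma(\hG(B))$ for every $\gamma\in\St(\Phi,R)$. Hence $\nu$ is a homomorphism, and it kills every $x_\alpha(\fa)$.
\end{proof}

\begin{lemma}\label{L-unip}
Suppose that $\sigma$ in Proposition \ref{P-split} is trivial for every $r\in\Sigma$. Then $H^\circ$ is unipotent. If $R/pR$ is noetherian or has no finite residue field, then $H$ is finite.
\end{lemma}
\begin{proof}
Factor out the largest ideal of $R$ on which all $y_\alpha$ are trivial. It contains all the ideals $\fa$ of the proposition. So, for $r\in\Sigma$, the open set of primes not containing $r$ consists of finitely many maximal ideals of finite index. Hence every prime of $R$ has finite index, and each prime with residue field other than $\F_2$ corresponds to a local direct factor $R_i$ of $R$.

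The groups $\rho(\St(\Phi,R_i))$ are nontrivial and perfect, and they commute with one another. If there were infinitely many, the centralizers of the first $k$ of them would form an infinite strictly descending chain of closed subgroups. So the residue fields of $R$ have bounded cardinality. Consequently some positive integer is zero in $R$, and for a suitable $q>1$ all $t^q-t$ are nilpotent. Thus every finitely generated subring of $R$ is finite.

Let $C$ be a finite local ring with residue field $k$ of characteristic $\ell$. The kernel of $\St(\Phi,C)\to\St(\Phi,k)=G(k)$ is a central extension of a finite $\ell$-group, hence nilpotent. It is generated by elements of $\ell$-power order, and it is finitely generated, having finite index in $\St(\Phi,C)$. So it is a finite $\ell$-group. In particular, Steinberg groups of finite rings are finite.

Write $R=R'\times R''$, with $p$ nilpotent in $R'$ and invertible in $R''$. The groups $y_\alpha(R'')$ are commutative of finite exponent prime to $p$, hence finite. So $\rho(\St(\Phi,R''))$ is the image of the Steinberg group of a finite subring, and is finite. Let $m$ be a common multiple of the orders of the groups $G(k)$, for the residue fields $k$ of $R'$. Each $\gamma\in\St(\Phi,R')$ comes from a finite subring, so $\gamma^m$ has $p$-power order and $\rho(\gamma)^{mp^n}=1$. Thus $H$ has finite exponent, and $H^\circ$ is unipotent. If $R/pR$ is noetherian, then $R'/pR'$ is artinian with finite residue fields, so $R'$ is finite. If $R/pR$ has no finite residue field, then $R'=0$.
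\end{proof}

\noindent{\it Proof of Theorem \ref{T-2}.} Assume $(**)$ and argue by induction on $\dim H$, for all rings at once. If Lemma \ref{L-unip} applies, take $B=0$ and $\nu=\rho$. Otherwise, Proposition \ref{P-split} gives $\rho=(\sigma\circ F)\nu$ with $\sigma$ nontrivial. The image of $\sigma$ is connected and perfect, and the closure $H_\nu$ of the image of $\nu$ centralizes it. So $H_\nu$ does not contain $H^\circ$, and $\dim H_\nu<\dim H$. The induction hypothesis, applied to $\nu$ and $R/\fa$, gives $B',f',\sigma',\nu'$. Since $f(\fa)$ is dense in $B$ and $f'(\fa)=0$, the image of $(f,f')$ is dense in $B\times B'$. The images of $\sigma'$ and $\nu'$ lie in $H_\nu$, so $B\times B'$, $(f,f')$, $\sigma\cdot\sigma'$, and $\nu'$ are as required. The two conditions that make $\nu'$ finite pass from $R$ to $R/\fa$.

It remains to treat type $C_n$ for odd $p$ without $(**)$. By (\ref{E-2}) and Lemma \ref{L-ring}, the map $t\mapsto y_{a+2b}(2t)$ factors through an algebraic ring, so its image has finite exponent. By (\ref{E-B2}), all $y_\alpha$ are then trivial on $mR$ for some $m>0$. We may therefore assume that $R=R_1\times R_2$, with $2$ invertible in $R_1$ and nilpotent in $R_2$. The groups $y_\alpha(R_2)$ are finite, so $\rho(\St(\Phi,R_2))$ is the image of $\St(\Phi,R_0)$ for a finitely generated subring $R_0\subset R_2$. This subring satisfies $(**)$ and $p$ is invertible in it, so the case already proved gives $B=0$ and shows that the image is finite. Now apply the theorem to $R_1$, which satisfies $(**)$, and absorb the commuting finite factor into $\nu$. \hfill$\Box$

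\begin{rem}\label{R-sharp}
(a) Witt vectors are needed. Take $R=W_2(K)$ and a faithful rational representation of $G(R)$. If it were standard with $pB=0$, then $p$ would kill a subgroup of finite index in $R$, which is false.

(b) The factor $\nu$ can be infinite, even for a local ring. Take $R=\F_p\oplus K\varepsilon$ with $\varepsilon^2=0$, and restrict a faithful rational representation of $G(K[\varepsilon])$. Then $H^\circ$ is infinite and commutative, so $\sigma$ must be trivial.

(c) Theorem \ref{T-2} fails without $(*)$. Let $p=2$, and let $k\subset K$ be a field with $[k:k^2]=\infty$. Let $Q=\sum_{i=1}^n v_iv_{n+i}$, whose polar form is the symplectic form on $k^{2n}$. Then $c(g)=gQ-Q$ is a cocycle on $Sp_{2n}(k)$ with values in the space of forms $\sum c_iv_i^2$, on which the group acts by matrices with entries in $k^2$. Applying a $k^2$-linear map $\lambda\colon k\to k$ to the coefficients of $c$ gives another cocycle, hence a representation of dimension $2n+1$. For a long root $\alpha$, one entry of $y_\alpha(t)$ is $\lambda(t)$. Take distinct members $t_1,u_1,t_2,u_2,\dots$ of a $2$-basis of $k$, and choose $\lambda$ with $\lambda(t_iu_j)=\delta_{ij}$. Then $y_\alpha(tu)$ does not have finite rank. In a decomposition as in Theorem \ref{T-2}, however, $\nu$ would be trivial, since $\St(\Phi,k)$ is perfect and has no nontrivial finite quotient. So $y_\alpha(tu)$ would be a regular function of $(f(t),f(u))$, and would have finite rank.
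\end{rem}

\section{Proof of Theorem \ref{T-3}}\label{S-5}

We begin with the general criterion and the positive assertions. We shall use the theorem of Bloch--Kato--Gabber \cite[Theorem 2.1]{BK}: for a field $k$ of characteristic $p$, the map $\dlog\colon K_2(k)/p\to\Omega^2_k$ is injective.

\vskip2mm

\noindent{\it Proof of the criterion and of {\rm (i)}.} Assume the density condition, and apply Theorem \ref{T-2} to a representation $\rho$ of $E(\Phi,R)$. On $K_2(\Phi,R)$ we have $\sigma(F(\gamma))=\nu(\gamma)^{-1}$, so $\sigma$ takes finitely many values on a dense subgroup of the connected group $\cK(B)$. Hence $\sigma$ descends to $G(B)$. On the open big cell of $G(B)$, it is a product of the regular maps $\sigma\circ x_\alpha$ and $\sigma\circ h_\alpha$ evaluated at the coordinates, so it is a morphism. It yields $\rho$ on the image of $\ker\nu$, which has finite index.

Conversely, let $f\colon R\to B$ have dense image, and let $D$ be the closure of $F(K_2(\Phi,R))$. A closed embedding $\hG(B)/D\subset GL_n(K)$ gives a representation of $E(\Phi,R)$. Suppose that it is standard, with data $B',f',\sigma'$. The closure $A$ of $(f,f')(R)$ in $B\times B'$ is connected by Lemma \ref{L-local}. We have two homomorphisms $\St(\Phi,A)\to GL_n(K)$, one through $\hG(B)/D$ and one through $G(B')$. On each root subgroup they are algebraic, and they agree on the image of a subgroup of finite index in $R$, which is dense in $A$. So they coincide, and the first kills all symbols. As $A\to B$ is a surjection of artinian rings, it is surjective on units, and $D=\cK(B)$.

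If $R$ is semilocal, then $f(R^\times)$ is dense in $B$ by \cite[Corollary 2.7]{R1}. So $D$ contains all symbols, which proves (i). \hfill$\Box$

\vskip2mm

\noindent{\it Proof of sufficiency in {\rm (ii)}.} Let $f\colon R\to B$ have dense image, and define $D$ as above. Let $\mathfrak n$ be the nilradical of $R$. Then $I=\overline{f(\mathfrak n)}$ is a nilpotent ideal of $B$.

We first show that $\cK(B')=1$ for every local factor $B'$ of $B/I$. The preimage $\fp\subset R$ of the maximal ideal of $B'$ contains $p$ and has infinite index. So $\fp$ is not maximal, and by hypothesis it is a minimal prime with $\dim R/\fp=1$. Therefore $R\to B'$ factors through the field $k=R_\fp/\mathfrak nR_\fp$, and $[k:k^p]=p$. The image of $k^\times$ is dense in $B'^\times$, and the $p$-th powers in $\cK(B')$ form a closed subgroup. As $\cK(B')$ has $p$-power exponent, it suffices to show that the long root symbols $\{t,u\}$, for $t,u\in k^\times$, become $p$-th powers in $\cK(B')$. We use the identities \cite[\S7]{Stb}
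\begin{gather*}
\{t,-t\}=\{t,1-t\}=1,\qquad\{t,u\}=\{u^{-1},t\},\\
\{t,u^2v\}=\{t,u^2\}\{t,v\},\qquad\{t,u\}\{t,-u^{-1}\}=\{t,-1\}.
\end{gather*}
If $p$ is odd, all units of $B'$ are squares, so the symbol is bimultiplicative in $\cK(B')$. It then factors through $K_2(k)$, which is $p$-divisible since $\Omega^2_k=0$. If $p=2$, the last two identities give $\{t,u^2\}=\{t,u\}^2$. So, modulo squares, $\{t,u\}$ depends only on the square classes of $t$ and $u$. If $t$ is not a square, then $k=k^2+k^2t$, so $u$ is in the class of $1$, of $-t$, or of some $1-a^2t$ with $a\ne0$. In each case $\{t,u\}$ is a square.

It follows that every $z\in\cK(B)$ lies in the normal closure of the $x_\alpha(I)$. So $z$ is a value of a word $w(b,q)$, with $(b,q)\in B^i\times I^j$, that is a product of conjugates of root elements with parameters $q$ by products of root elements with parameters $b$. Now an element of the congruence subgroup of a nilpotent ideal is uniquely a product of negative root elements, elements $h_\alpha$ for simple $\alpha$, and positive root elements, in a fixed order. Reading this product in the Steinberg group gives a functorial section $\tau$ of $\pi$ with $\tau(1)=1$. The map
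$$
B^i\times I^j\to\cK(B),\qquad(b,q)\mapsto w(b,q)\,\tau\bigl(\pi(w(b,q))\bigr)^{-1},
$$
is continuous and has $z$ among its values. It takes the dense subset $f(R)^i\times f(\mathfrak n)^j$ into $F(K_2(\Phi,R))$. Hence $z\in D$. \hfill$\Box$

\vskip2mm

For necessity, we need symbols of large order on artinian rings, and a finiteness property of finitely generated rings. We write $K_2(\cdot)$ for the stable group. For a local ring with infinite residue field, it is presented by the symbols $\{u,v\}$, subject to bimultiplicativity and $\{u,1-u\}=1$ \cite{vdK}. The formula used for part (b) below is a multiple of the symbol from explicit reciprocity laws (see \cite{Ka}), and the modified dilogarithm is that of \cite{Col}. We verify what is needed, for all $p$.

\begin{lemma}\label{L-symbol}
Let $r\geq1$ and $m=p^r$.

{\rm (a)} For $B_0=K[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^m,\varepsilon_2^m)$, there is a homomorphism $\chi\colon K_2(B_0)\to W_r(K)$ with $\chi\{t_1(1+\varepsilon_1),t_2(1+\varepsilon_2)\}=1$ for all $t_1,t_2\in K^\times$.

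{\rm (b)} For $B_0=W_r(K)[\varepsilon]/(\varepsilon^{m+1})$, there is a homomorphism $\chi\colon K_2(B_0)\to W_r(K)$ such that $\chi\{1+p^2,[t](1+\varepsilon)\}$ is $p^3$ times a unit for all $t\in K^\times$.
\end{lemma}
\begin{proof}
(a) Lift $u,v\in B_0^\times$ to $W_r(K)[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^m,\varepsilon_2^m)$, where the partial derivatives are defined because $m=0$. Let $\chi\{u,v\}$ be the coefficient of $(\varepsilon_1\varepsilon_2)^{m-1}d\varepsilon_1\wedge d\varepsilon_2$ in $\dlog u\wedge\dlog v$. This coefficient vanishes on exact forms, and $\dlog(1+pa)=d(\log(1+pa))$, so the choice of lifts is immaterial. The relations and the stated value are now immediate.

(b) Let $A=W[[\varepsilon]]$, with the $W$-linear derivative $d$ and the Frobenius lift $\phi$ given by $\phi(\varepsilon)=\varepsilon^p$. For $u,v\in A^\times$, put
$$
\lambda(u)=\log\bigl(u^p/\phi(u)\bigr)\in pA,\qquad\omega(u,v)=p\lambda(u)\dlog v-\lambda(v)\dlog\phi(u).
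$$
Let $\chi\{u,v\}$ be the coefficient of $\varepsilon^{m-1}d\varepsilon$ in $\omega(u,v)$, taken modulo $p^r$. It is bimultiplicative, and it vanishes if $u$ or $v$ lies in $1+p^rA$ or in $1+\varepsilon^{m+1}A$. So it is defined on $B_0^\times\times B_0^\times$. The stated value follows from
$$
\omega\bigl(1+p^2,[t](1+\varepsilon)\bigr)=p(p-1)\log(1+p^2)\,\frac{d\varepsilon}{1+\varepsilon}.
$$
Since our coefficient vanishes on $dA$, it remains to show that $\omega(u,1-u)\in dA$. Put $U=\phi(u)$, $V=u^p$, and
$$
a=\log\frac UV,\qquad b=\log\frac{1-U}{1-V},\qquad c=\log\frac{(1-u)^p}{1-V}.
$$
Then $\lambda(u)=-a$ and $\lambda(1-u)=c-b$, so
$$
\omega(u,1-u)=-d(ac)+\bigl(b\dlog U-a\dlog(1-V)\bigr)-c\dlog V.
$$
The middle term is the differential of
$$
\int_V^U\log\frac{1-z}{1-V}\,\frac{dz}z=\sum_{1\leq i<j}\frac{(-1)^{j-i}(U-V)^j}{ij\,(1-V)^iV^{j-i}},
$$
and the series converges in $A$ because $U-V\in pA$. For the last term, let $l_k(z)=\sum_{p\nmid i}z^i/i^k\in\Z_p[[z]]$. Modulo $p^j$, this series equals $(1-z^{p^j})^{-1}\sum_{i<p^j,\,p\nmid i}z^i/i^k$. So it lies in the $p$-adic completion of $\Z[z,(1-z)^{-1}]$, a subring of $\Z_p[[z]]$, and can be evaluated at $u$. From $zl_2'=l_1$ and $\log((1-z)^p/(1-z^p))=-pl_1$, we get $-c\dlog V=p^2\,dl_2(u)$.
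\end{proof}

\begin{lemma}\label{L-finite}
Let $R$ be a finitely generated domain with fraction field $L$, and let $\cO\supset R$ be a discrete valuation ring of $L$ with residue characteristic $p$. Then $K_2(R)$ has finite image in $K_2(\cO)/p^j$ for every $j$.
\end{lemma}
\begin{proof}
For a discrete valuation ring $\cO$ of $L$ with residue field $k$, the tame symbol gives an exact sequence $0\to K_2(\cO)\to K_2(L)\to k^\times\to0$ \cite{DS}. As $k^\times$ has no $p$-torsion, $K_2(\cO)/p^j$ embeds in $K_2(L)/p^j$. So it suffices to bound the image in the latter group, and for this we may invert any nonzero element of $R$.

If $L$ has characteristic $0$, assume that $R$ is smooth over $\Z[1/p]$. The Chern class \cite{So} maps $K_2(R)$ to the group $H^2_{\text{\'et}}(R,\mu_{p^j}^{\otimes2})$, which is finite \cite[Chapter II, \S7]{Mi}. It is compatible with the Chern class $K_2(L)/p^j\to H^2(L,\mu_{p^j}^{\otimes2})$, which is injective by \cite{MS}. The claim follows.

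If $L$ has characteristic $p$, assume that $Y={\rm Spec}\,R$ is smooth over $\F_p$, and choose a normal projective compactification $\bar Y$. The image of $K_2(R)$ lies in the subgroup $M_j\subset K_2(L)/p^j$ of classes whose tame symbols at all prime divisors of $Y$ are $p^j$-th powers. By the exact sequence, $\dlog$ takes $M_1$ to $2$-forms that are regular on $Y$, and these have at most simple poles along the boundary divisors. Such forms are global sections of a coherent sheaf on $\bar Y$, so they are finite in number. As $\dlog$ is injective, $M_1$ is finite. The residue fields have no nontrivial $p$-th roots of unity, so the kernel of $M_j\to M_{j-1}$ is the image of $M_1$ under multiplication by $p^{j-1}$. Hence every $M_j$ is finite.
\end{proof}

\noindent{\it Proof of necessity in {\rm (ii)}.} Suppose that a maximal ideal containing $p$ has height $\geq2$. Fix a root $\alpha$ and put $e=\sum_{\beta\in\Phi}\langle\beta,\alpha^\vee\rangle^2>0$. We first construct a quotient domain $R'$ of $R$, a ring $\cO\supset R'$ as in Lemma \ref{L-finite}, a homomorphism $f\colon\cO\to B$ to a $W$-algebra of finite length, elements $u,v\in R'\cap\cO^\times$, and a homomorphism $\chi\colon K_2(B)\to W_r(K)$, such that $R'$ has infinite image in every residue field of $B$ and
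\begin{equation}\label{E-nonzero}
e\cdot\chi\{f(u),f(v)\}\neq0.
\end{equation}

If $\dim R/pR\geq2$, let $R'$ be a two-dimensional quotient domain of $R/pR$. Choose a separating transcendence basis $u,v\in R'$ and a nonzero multiple $g$ of $uv$ such that $R'[1/g]$ is \'etale over $\F_p[u,v]$. Let $\cO$ be the localization of $R'[1/g]$ at a prime of height one. Its residue field has transcendence degree one, so it embeds in $K$. Take $B=B_0$ and $\chi$ from Lemma \ref{L-symbol}(a), with $p^r\nmid e$. By \'etaleness, the map $\cO\to K$ lifts to $f\colon\cO\to B$ with $f(u)=\bar u(1+\varepsilon_1)$ and $f(v)=\bar v(1+\varepsilon_2)$.

Otherwise, $R$ has a quotient domain $R'$ of characteristic $0$ in which $p$ lies in a prime $\fp$ of height one with $\dim R'/\fp=1$. By the Krull--Akizuki theorem, $R'_\fp$ is dominated by a discrete valuation ring $\cO$ of the same fraction field, with finite residue extension. Choose $v\in R'$ with transcendental image in $R'/\fp$, and put $u=1+p^2$ and $\cO_0=\Z[v]_{(p)}\subset\cO$. Then $\cO$ is flat over $\cO_0$, and $d=\dim_{\F_p(v)}\cO/p\cO$ is finite. So $\cO/p^r\cO$ is free of rank $d$ over $\cO_0/p^r\cO_0$ for every $r$. Map $\cO_0$ to the ring $B_0$ of Lemma \ref{L-symbol}(b) by $v\mapsto[t](1+\varepsilon)$, where $t\in K$ is transcendental over $\F_p$. Then $B=B_0\otimes_{\cO_0}\cO$ is free of rank $d$ over $B_0$. Let $\chi$ be the transfer $K_2(B)\to K_2(B_0)$ followed by the homomorphism of the lemma. On classes coming from $B_0$, the transfer is multiplication by $d$, so (\ref{E-nonzero}) holds for large $r$.

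Now let $\Ad\colon G\to SL_N$ be the adjoint representation in a Chevalley basis. It takes root elements to matrices that are unitriangular after reordering the basis, so it maps $E(\Phi,R)$ to $E(A_{N-1},R')$. Let $\widehat{SL}_N(B)$ be the group of Theorem \ref{T-1} for $A_{N-1}$, and let $Z$ be the image of $K_2(A_{N-1},R')$ in it. Since $K_2(A_{N-1},\cO)=K_2(\cO)$ \cite{DS} and the kernel of $\widehat{SL}_N(B)\to SL_N(B)$ has $p$-power exponent, Lemma \ref{L-finite} shows that $Z$ is finite. We obtain a representation
$$
\rho\colon E(\Phi,R)\to E(A_{N-1},R')\to S:=\widehat{SL}_N(B)/Z\subset GL_n(K).
$$

Suppose that $\rho$ is standard, with data $B',f',\sigma'$. The closure $A$ of the image of $R$ in $B\times B'$ is connected by Lemma \ref{L-local}; write its elements as $a=(a_1,a_2)$. For $\beta\in\Phi$ and $a$ in a dense subgroup of $A$, the element $\sigma'(x_\beta(a_2))$ lies in $S$ and lifts $\Ad\,x_\beta(a_1)\in SL_N(B)$. So this holds for all $a\in A$. For $a,b\in A^\times$, the matrices $\Ad\,h_\alpha(a_1)$ and $\Ad\,h_\alpha(b_1)$ therefore have commuting lifts to $S$, namely $\sigma'(h_\alpha(a_2))$ and $\sigma'(h_\alpha(b_2))$. Thus the commutator $\kappa(a,b)$ of their lifts to $\widehat{SL}_N(B)$ lies in the finite group $Z$.

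These matrices are diagonal, so they have lifts given by words depending regularly on $a$ and $b$. Hence $\kappa$ is continuous on the connected variety $A^\times\times A^\times$, and $\kappa=1$. On the other hand, the commutator of lifts of ${\rm diag}(u_i)$ and ${\rm diag}(v_i)$ to the stable Steinberg group is $\prod\{u_i,v_i\}$ \cite[Lemma 8.3]{Mil}. As $\chi$ kills the $p$-divisible group $\Theta(B)$, we get $e\cdot\chi\{a_1,b_1\}=0$ for all $a,b\in A^\times$. The elements $f(u)$ and $f(v)$ are units in the artinian image of $A$ in $B$, so they lift to units of $A$. This contradicts (\ref{E-nonzero}). \hfill$\Box$

\end{document}
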